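\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\wt}{\mathrm{wt}}

\title{Worst singularities of semistable hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the log canonical threshold of a GIT-semistable hypersurface in $\PP^n$ of degree $d>n$ that is log canonical away from finitely many points is at least
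$$
\min\Big\{\frac{2n+1}{2d},\ \frac{n}{d}+\frac{2(d-n)}{nd(d-2)}\Big\},
$$
and that this bound is attained in every dimension. For $n=2$ it is Cheltsov's bound $\frac{5}{2d}$. For $n\geqslant 4$ the second term is the smaller one, and the extremal hypersurfaces have no counterpart among plane curves. In large degree we find the sharp bound whenever the non-log canonical locus has less than half the dimension of the hypersurface, and we describe the hypersurfaces that attain it. We also prove the sharp bound $\frac{3}{d}$ for all reduced semistable hypersurfaces of dimension at least two.
\end{abstract}

\maketitle

Throughout, the ground field is $\CC$.

\section{Introduction}
\label{section:intro}

Let $X$ be a hypersurface in $\PP^n$ of degree $d$. We measure its singularities by the log canonical threshold
$$
\lct(\PP^n,X)=\sup\big\{\lambda\in\QQ\ \big|\ (\PP^n,\lambda X)\ \text{is log canonical}\big\}.
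$$
This number depends strongly on the size of the singular locus. So we fix an integer $c$ with $2\leqslant c\leqslant n$ and $c<d$, and consider the condition
\begin{itemize}
\item[$(\mathrm{L}_c)$] the pair $(\PP^n,X)$ is log canonical outside a closed subset of $\PP^n$ of codimension at least $c$.
\end{itemize}
It holds if $\dim\mathrm{Sing}(X)\leqslant n-c$. Thus $(\mathrm{L}_2)$ says that $X$ is reduced, and $(\mathrm{L}_n)$ holds if $X$ has isolated singularities.

Extending \cite{CP,EM}, de Fernex, Ein and Musta\c{t}\u{a} proved

\begin{theorem}[{\cite[Corollary~3.6]{dFEM}}]
\label{theorem:dFEM}
Put $\lambda=\lct(\PP^n,X)$, and let $e$ be the codimension of the locus where $(\PP^n,\lambda X)$ is not Kawamata log terminal. Then $\lambda\geqslant\frac{e}{d}$. If equality holds, then $X$ is a cone over a subscheme of $\PP^{e-1}$.
\end{theorem}

Hence $(\mathrm{L}_c)$ gives $\lct(\PP^n,X)\geqslant\frac{c}{d}$, and the worst hypersurfaces are cones. But cones are GIT-unstable, so they do not appear in the moduli space. This leads to

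\begin{question}
\label{question:main}
How singular can a GIT-semistable hypersurface be?
\end{question}

The opposite implication is well understood. If $\lct(\PP^n,X)\geqslant\frac{n+1}{d}$, then $X$ is semistable by the work of Hacking, Kim and Lee \cite{Hacking,KimLee,Lee}. Park \cite{Park} extended this criterion to minimal exponents, and Mordant \cite{Mordant} gave criteria in terms of multiplicities. As for Question~\ref{question:main}, Park showed that semistable cubics of dimension at least two have canonical singularities, and Cheltsov settled the case of reduced plane curves.

\begin{theorem}[{\cite{Cheltsov}}]
\label{theorem:Cheltsov}
A reduced semistable plane curve of degree $d$ has log canonical threshold at least $\frac{5}{2d}$. Equality holds exactly for the even P\l oski curves, which are unions of smooth conics that all meet at a single point with contact of order four.
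\end{theorem}

Its proof follows a chain of infinitely near points, and so is specific to curves on a surface. In this paper we answer Question~\ref{question:main} for isolated singularities in all dimensions.

\begin{theorem}
\label{theorem:isolated}
Suppose that $d>n\geqslant 2$, and that $X$ is semistable and satisfies $(\mathrm{L}_n)$. Then
$$
\lct(\PP^n,X)\geqslant\min\Big\{\frac{2n+1}{2d},\ \frac{n}{d}+\frac{2(d-n)}{nd(d-2)}\Big\}.
$$
This bound is attained for every $n$ and every $d$ divisible by $2(n+1)$.
\end{theorem}

For example, a normal semistable surface in $\PP^3$ of degree $d\geqslant 6$ has threshold at least $\frac{7}{2d}$. However, the sequence $\frac{5}{2d},\frac{7}{2d},\ldots$ stops there, because the second term is smaller for every $n\geqslant 4$.

The two terms come from two families of hypersurfaces, which we describe for arbitrary $c$. Put $r=n+1-c$ and
$$
\lambda_1=\frac{2c+1}{2d},\qquad \lambda_2=\frac{c}{d}+\frac{2r(d-c)}{cd(d-2)},\qquad m_0=\frac{cd}{n+1}.
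$$

\begin{definition}
\label{definition:types}
We call $X$ a \emph{P\l oski hypersurface} if $r\leqslant c-1$ and, in suitable coordinates $w_1,\ldots,w_r,y,z_1,\ldots,z_{c-1}$, its equation is a polynomial in $z_1,\ldots,z_{c-1}$ and $y^2+w_1z_1+\cdots+w_rz_r$.

We say that $X$ is of \emph{quadric type} if, in suitable coordinates $w_1,\ldots,w_r$, $x_1,\ldots,x_c$, its equation is
$$
\sum_{\alpha}w^{\alpha}q(x)^{j(\alpha)}h_\alpha(x),\qquad j(\alpha)=\Big\lceil 1+\frac{|\alpha|(m_0-2)}{2(d-m_0)}\Big\rceil,
$$
where $q$ is a non-degenerate quadratic form in $x_1,\ldots,x_c$, and the $h_\alpha$ are forms.
\end{definition}

\begin{example}
\label{example:Ploski}
Let $d$ be even and $r\leqslant c-1$. Put $Q=y^2+\sum_{i\leqslant r}w_iz_i+\sum_{i>r}z_i^2$, and let $X$ be given by a general linear combination of $Q^{d/2},z_1^d,\ldots,z_{c-1}^d$. Then $X$ is semistable because $Q^{d/2}$ is, and $X$ is smooth outside $\{y=z=0\}$. At a general point of this subspace, $y,Q,z_2,\ldots,z_{c-1}$ are transversal coordinates. The weights $\frac12,2,1,\ldots,1$ show that $\lct(\PP^n,X)\leqslant\lambda_1$.
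\end{example}

\begin{example}
\label{example:quadric}
Suppose that $c\geqslant 3$ and that $m_0\geqslant 4$ is an even integer. Put $p=\sum w_i^{d-m_0}$ and $q=\sum x_i^2$. The form $pq^{m_0/2}$ is fixed by $\mathrm{SO}_c$. The connected centralizer of this group is generated by $\mathrm{SL}_r$, for which $p$ is semistable, and by a torus that fixes the form. So $pq^{m_0/2}$ is semistable by \cite{Kempf}. Let $X$ be given by
$$
q\cdot\big(pq^{m_0/2-1}+h(x)\big)=0,
$$
where $h$ is a general form of degree $d-2$. Then $X$ is semistable, and it has simple normal crossings outside $\{x=0\}$. Blow up this subspace and put $\eta=\frac{2r}{c(d-2)}$. Consider the monomial valuation with weight $1-\eta$ on the exceptional divisor and weight $d\eta$ on the proper transform of $\{q=0\}$. Its value on $X$ is at least $d$, and its log discrepancy is $c+(d-c)\eta$. Thus $\lct(\PP^n,X)\leqslant\lambda_2$.

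Similarly, if $h$ is general of degree $d$, then $pq^{m_0/2}+h(x)$ defines a semistable hypersurface that is smooth outside $\{x=0\}$. The weights $1$ and $\frac{2r}{c}$ show that its threshold is at most $\frac1d(c+\frac{2r}{c})$. So for $n\geqslant 5$ the bound $\frac{2n+1}{2d}$ fails even for hypersurfaces with a single singular point.
\end{example}

For singular loci of any dimension, we prove

\begin{theorem}
\label{theorem:main}
Suppose that $d\geqslant 6c$, and that $X$ is semistable and satisfies $(\mathrm{L}_c)$. Then
$$
\lct(\PP^n,X)\geqslant\min\{\lambda_1,\lambda_2\}.
$$
If equality holds, then $X$ is not stable, and it is either a P\l oski hypersurface with threshold $\lambda_1$ or a hypersurface of quadric type with threshold $\lambda_2$.
\end{theorem}

By the two examples, this bound is attained if $2c\geqslant n+2$ and $2(n+1)$ divides $d$. They also give the last assertion of Theorem~\ref{theorem:isolated}. When $c$ is small compared to $n$, the answer changes again.

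\begin{theorem}
\label{theorem:large}
Suppose that $X$ is semistable and satisfies $(\mathrm{L}_c)$. Suppose also that either $c=2$ and $n\geqslant 3$, or $4c\leqslant n+1$ and $d\geqslant 6c$. Then $\lct(\PP^n,X)\geqslant\frac{c+1}{d}$.
\end{theorem}

In particular, every reduced semistable hypersurface of degree $d\geqslant 3$ and dimension at least two has threshold at least $\frac3d$. Theorem~\ref{theorem:large} is sharp for even $d$: take a general linear combination of $Q^{d/2},x_1^d,\ldots,x_{c-1}^d$, where $Q$ is a general quadric. We do not determine the optimal bound when $c\geqslant 3$ and $\frac{n+1}{4}<c<\frac{n+2}{2}$.

Theorems~\ref{theorem:isolated} and~\ref{theorem:main} rest on the following refinement of Theorem~\ref{theorem:dFEM}, which does not involve stability.

\begin{theorem}
\label{theorem:structure}
Suppose that $X$ satisfies $(\mathrm{L}_c)$ and $\lambda=\lct(\PP^n,X)<\lambda_1$. Then $\lambda$ is computed by a divisor $E$ whose center is a linear subspace $\Lambda$ of codimension $c$, and
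$$
\ord_E(I_\Lambda)\geqslant\frac{1-\lambda}{d-c}\,\ord_E(X).
$$
Consequently, $\lambda\geqslant\frac{(c-1)m+d-c}{m(d-1)}$, where $m=\mult_\Lambda(X)$.
\end{theorem}

For $n=c=2$ and $m=d-1$, the last number is the second smallest threshold $\frac{2d-3}{(d-1)^2}$ found in \cite{Cheltsov} (see also \cite{PV}). Even P\l oski curves show that the conclusion can fail when $\lambda=\lambda_1$.

To prove Theorem~\ref{theorem:structure}, we degenerate $\PP^n$ along $E$. The construction is borrowed from K-stability (see \cite{LiXu,BLX} and \cite[\S4]{Xu}). The inequality $\lambda<\lambda_1$ leaves room for a hyperplane with coefficient greater than $\frac12$ in a log Calabi--Yau boundary. As in the moduli theory of pairs \cite{KollarBook}, such a divisor has a reduced limit. On the other hand, we use Nadel vanishing to show that a linear form with small order along $E$ is nilpotent on this limit.

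\section{Preliminaries}
\label{section:preliminaries}

We use the terminology of \cite{KM} and the abbreviations lc, klt and plt. We write $A(v)$ for the log discrepancy of a divisorial valuation $v$ over $\PP^n$ or $\CC^{n+1}$. An \emph{lc place} of an lc pair is a divisor with log discrepancy zero with respect to this pair, or a positive multiple of its valuation. For multiplier ideals and regularity, see \cite{Lazarsfeld}. The first two lemmas are standard.

\begin{lemma}
\label{lemma:regularity}
Let $D$ be an effective $\QQ$-divisor on $\PP^n$ such that $(\PP^n,D)$ is klt outside a closed subset of codimension at least $c$. If $j\geqslant 0$ is an integer and $\deg D<c+j$, then $\J(D)$ is $j$-regular. In particular, $\J(D)$ is generated by forms of degree $j$.
\end{lemma}

\begin{proof}
For $1\leqslant i\leqslant n-c+1$, the group $H^i(\J(D)(j-i))$ vanishes by Nadel's theorem. The zero scheme of $\J(D)$ has dimension at most $n-c$. So for $n-c+1<i\leqslant n$ this group injects into $H^i(\mathcal{O}_{\PP^n}(j-i))=0$.
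\end{proof}

\begin{lemma}[Tie breaking, see {\cite[\S8.7]{KollarTie}}]
\label{lemma:tie}
Let $(\PP^n,D_0)$ be lc but not klt. Then there are effective $\QQ$-divisors $D$, of degree arbitrarily close to $\deg D_0$, such that $(\PP^n,D)$ is lc and has exactly one lc place, which is also an lc place of $(\PP^n,D_0)$.
\end{lemma}

Given coordinates on $\PP^n$ with weights $a_0,\ldots,a_n$, let $\wt(f)$ be the least weight of a monomial of a form $f$. By the Hilbert--Mumford criterion, $f$ is semistable if and only if
\begin{equation}
\label{equation:HM}
\wt(f)\leqslant\frac{\deg f}{n+1}\sum a_i
\end{equation}
for all coordinates and weights. If $f$ is stable, then the inequality is strict unless the weights are all equal.

In the rest of this section, we split the coordinates into $w_1,\ldots,w_r$ and $x_1,\ldots,x_c$. Put $I_\Lambda=(x_1,\ldots,x_c)$, and let $f=\sum w^\alpha f_\alpha(x)$ be a form of degree $d$.

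\begin{lemma}
\label{lemma:product}
If $f$ is semistable, then some product $g=f_{\alpha_1}\cdots f_{\alpha_N}$ with $N\geqslant 1$ is $\mathrm{SL}_c$-semistable and has degree $\frac{Ncd}{n+1}$.
\end{lemma}

\begin{proof}
Polarize an invariant of degree $N\geqslant 1$ that does not vanish at $f$. The resulting multilinear invariant is non-zero at some tuple $(w^{\alpha_1}f_{\alpha_1},\ldots,w^{\alpha_N}f_{\alpha_N})$. Hence $\sum\wt(w^{\alpha_i}f_{\alpha_i})\leqslant 0$ for all coordinates and all weights with sum zero. Since $\wt$ is additive on products, the form $w^{\alpha_1+\cdots+\alpha_N}g$ is semistable. So $g$ is $\mathrm{SL}_c$-semistable. The weights $0$ on $w$ and $\pm1$ on $x$ determine its degree.
\end{proof}

The next lemma allows us to replace $f$ by its coefficients.

\begin{lemma}
\label{lemma:Fubini}
Suppose that $f$ has degree $k\geqslant 1$ in $w$. Let $\Delta$ be an effective $\QQ$-divisor on $\PP^{c-1}$ of degree at most $2$ with coefficients at most $1$. Regard it as a divisor on $\CC^{n+1}$ given by forms in $x$. Then every divisorial valuation $v$ over $\CC^{n+1}$ satisfies
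$$
A(v)\geqslant\frac{v(f)-\min_\alpha v(f_\alpha)}{k}+v(\Delta)+(c-\deg\Delta)\,v(I_\Lambda).
$$
\end{lemma}

\begin{proof}
The cone over $\Delta$ in $\CC^c$ meets a general plane through the origin in concurrent lines, whose coefficients are at most $1$ and have sum at most $2$. By inversion of adjunction, $(\PP^{c-1},\Delta)$ is lc. Let $\varphi(x)$ be the multivalued equation of $\Delta$. Blowing up the origin, we see that $(|\varphi|\,\|x\|^{c-\deg\Delta})^{-2s}$ is locally integrable on $\CC^c$ for $0<s<1$.

Fix $0<t<\frac1k$ and a ball $\Omega\subset\CC^r$. A non-zero polynomial $p(w)$ of degree at most $k$ has threshold at least $\frac1k$ at every point. Hence $\int_\Omega|p|^{-2t}$ is finite, and it is continuous in $p$ by \cite[Theorem~0.2]{DK}. By homogeneity, it is at most a constant times $\|p\|^{-2t}$. Now Fubini's theorem shows that
$$
|f|^{-2t}\Big(\sum|f_\alpha|^2\Big)^{t}\big(|\varphi|\,\|x\|^{c-\deg\Delta}\big)^{-2s}
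$$
is locally integrable on $\CC^{n+1}$. Pull the integral back to a model on which $v$ is given by a divisor, and let $t\to\frac1k$ and $s\to1$.
\end{proof}

\section{Hypersurfaces with small thresholds}
\label{section:small}

In this section we prove Theorem~\ref{theorem:structure} and fix notation for the rest of the paper. Let $X=\{f=0\}$ satisfy $(\mathrm{L}_c)$, and suppose that $\lambda=\lct(\PP^n,X)<\frac{c+1}{d}$. Define $\delta$ and $\eta$ by
$$
\lambda d=c+\delta=c+(d-c)\eta.
$$
For $t<1$, the pair $(\PP^n,tX)$ is klt outside a subset of codimension at least $c$. So Lemma~\ref{lemma:regularity} with $j=0$ gives $\delta\geqslant 0$. With $j=1$, it shows that the non-klt locus of $(\PP^n,\lambda X)$ is a linear subspace $\Lambda$. With $j=0$ and $c+1$ in place of $c$, it shows that $\Lambda$ has codimension exactly $c$. Put $m=\mult_\Lambda(X)$ and $k=d-m$.

Call an effective $\QQ$-divisor $D$ \emph{admissible} if $\deg D<c+1$, the pair $(\PP^n,D)$ is lc with exactly one lc place $E$, and $E$ is an lc place of $(\PP^n,\lambda X)$. By Lemma~\ref{lemma:tie}, there are admissible divisors of degree arbitrarily close to $c+\delta$. Fix an admissible $D$ and write $\deg D=c+\delta_0$. As above, Lemma~\ref{lemma:regularity} shows that $\delta_0\geqslant 0$ and that the center of $E$ is $\Lambda$.

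Let $R$ be the coordinate ring of $V=\CC^{n+1}$. We use the same letters for divisors over $\PP^n$ and for the induced divisors over $V$. Let $v$ be the multiple of $\ord_E$ such that
$$
v(f)=d,\qquad A(v)=c+\delta.
$$
The ring $R_0=\mathrm{gr}_vR$ is a domain. It is graded by \emph{degree} and by \emph{weight}, that is, by the value of $v$. Let $w_1,\ldots,w_r$ be general linear forms. They have weight zero, and together with equations $x_1,\ldots,x_c$ of $\Lambda$ they are coordinates on $\PP^n$. We denote linear forms and their initial forms in $R_0$ by the same letters. Put
$$
B=R_0/(w_1,\ldots,w_r).
$$

\begin{proposition}
\label{proposition:degeneration}
The ring $R_0$ is finitely generated, and $w_1,\ldots,w_r$ is a regular sequence in it. The product of any $\lfloor\frac{1}{1-\delta_0}\rfloor$ nilpotent elements of $B$ is zero.
\end{proposition}

\begin{proof}
Since $\deg D<n+1$, the pair $(V,D)$ is lc and $E$ is its only lc place. By \cite[Corollary~1.4.3]{BCHM}, there is a projective birational morphism to $V$ from a $\QQ$-factorial variety whose only exceptional divisor is $E$. As $V$ is smooth, $-E$ is relatively ample. Hence the extended Rees algebra
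$$
\mathcal{R}=\bigoplus_{j\in\mathbb{Z}}\big\{G\in R\ \big|\ \ord_E(G)\geqslant j\big\}\,s^{-j}
$$
is finitely generated, and so is $R_0=\mathcal{R}/(s)$. Put $\V=\mathrm{Spec}\,\mathcal{R}$ and $V_0=\mathrm{Spec}\,R_0$. Since $s$ is prime and $\mathcal{R}[s^{-1}]$ is factorial, $\mathcal{R}$ is factorial. The morphism $\V\to V\times\mathbb{A}^1$ is an isomorphism over $\{s\ne0\}$. The valuation $\ord_{V_0}$ is monomial, with weights $(1,1)$ along $E\times\mathbb{A}^1$ and $\{s=0\}$.

Let $(V,\Gamma)$ be any lc pair that has $E$ as an lc place, and let $\Gamma_\V$ be the proper transform of $\Gamma\times\mathbb{A}^1$. Then $V_0$ is an lc place of $(V\times\mathbb{A}^1,\{s=0\}+\Gamma\times\mathbb{A}^1)$. So $(\V,V_0+\Gamma_\V)$ is crepant to this pair, and hence is lc.

First take $\Gamma=D$. The lc places of $(\V,V_0+D_\V)$ are monomial, with some weights $(a,b)$ along the same two divisors. The value of such a valuation on $D_\V$ is $(a-b)\,\ord_E(D)$. For an lc place of $(\V,V_0)$ this value is zero, so that $a=b$. Thus $(\V,V_0)$ is plt. By adjunction, $V_0$ is normal and klt.

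Next put $H_i=\{w_i=0\}$ and take $\Gamma=D+H_1+\cdots+H_{r-1}+(1-\delta_0)H_r$. The pair $(\PP^n,\Gamma)$ is lc by Bertini's theorem, and $\deg\Gamma=n+1$. So $(V,\Gamma)$ is lc. Put $V_j=\mathrm{Spec}\,R_0/(w_1,\ldots,w_j)$, and keep the notation $H_i$ for the divisor of $w_i$ on it. We claim that, for $0\leqslant j\leqslant r-1$, the scheme $V_j$ is a normal klt variety and the pair
\begin{equation}
\label{equation:pair}
\big(V_j,\ H_{j+1}+\cdots+H_{r-1}+(1-\delta_0)H_r\big)
\end{equation}
is lc. For $j=0$, this follows by adjunction from $(\V,V_0+\Gamma_\V)$, because $v(w_i)=0$.

Suppose that the claim holds for some $j<r-1$. We may regard $w_{j+1}$ as a general element of the span of $w_1,\ldots,w_r$. By Bertini's theorem, $(V_j,H_{j+1})$ is plt away from $\{w_1=\cdots=w_r=0\}$. None of its lc centers lies in $H_r$, since \eqref{equation:pair} is lc and $\delta_0<1$. So $(V_j,H_{j+1})$ is plt. Hence $V_{j+1}$ is normal and klt, and it is irreducible because it is a cone. Adjunction completes the induction.

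The claim shows that $w_1,\ldots,w_r$ is a regular sequence. It also shows that the divisor of $w_r$ on the normal variety $V_{r-1}$ has coefficients at most $\lfloor\frac{1}{1-\delta_0}\rfloor$. A product of this many functions vanishing on its support is therefore divisible by $w_r$.
\end{proof}

It follows that $R_0$ is a free $\CC[w]$-module, and that every homogeneous basis of $B$ lifts to a basis of $R_0$. Condition $(\mathrm{L}_c)$ bounds the weights of $B$ from below.

\begin{lemma}
\label{lemma:weights}
For $1\leqslant j\leqslant d-c$, all weights of $B$ in degree $j$ are at least $j-\delta$. For every $j\geqslant 1$, an element of $B$ of degree $j$ and weight less than $(1-\eta)j$ is nilpotent.
\end{lemma}

\begin{proof}
Give $\overline{R}=R/(w_1,\ldots,w_r)$ the filtration induced by $v$. There is a natural surjection $B\to\mathrm{gr}\,\overline{R}$. By Proposition~\ref{proposition:degeneration}, both rings have Hilbert series $(1-t)^{-c}$. So it is an isomorphism.

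For $1\leqslant j\leqslant d-c$, put $\J_j=\J(tX)$, where $t$ is slightly less than $\frac{c+j}{d}\leqslant 1$. The definition of multiplier ideals gives
$$
v(\J_j)\geqslant c+j-A(v)=j-\delta.
$$
By Lemma~\ref{lemma:regularity}, the sheaf $\J_j$ is $j$-regular. So its restriction to a general hyperplane is $j$-regular, and the restriction map on sections of degree $j$ is onto. After $r$ such restrictions the ideal becomes trivial. Thus $H^0(\J_j(j))$ maps onto the part of $\overline{R}$ of degree $j$. This proves the first assertion.

The part of $\overline{R}$ of degree $j(d-c)$ is spanned by products of $j$ forms of degree $d-c$. So its weights are at least $j(d-c-\delta)=j(d-c)(1-\eta)$. Therefore, the $(d-c)$-th power of an element as in the second assertion is zero.
\end{proof}

\begin{corollary}
\label{corollary:linear}
If $\deg D<c+\frac12$, then $v(I_\Lambda)\geqslant 1-\eta$.
\end{corollary}

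\begin{proof}
The ring $B$ is reduced by Proposition~\ref{proposition:degeneration}. A non-zero linear form in $I_\Lambda$ has positive weight, so it is non-zero in $B$. Now apply Lemma~\ref{lemma:weights}.
\end{proof}

Consider the sum of $\frac1mX$ and $c-1$ general hyperplanes containing $\Lambda$. By inversion of adjunction, it is lc at a general point of $\Lambda$. Hence $A(v)\geqslant\frac dm+(c-1)v(I_\Lambda)$. If $v(I_\Lambda)\geqslant1-\eta$, this gives
\begin{equation}
\label{equation:first}
(d-1)\eta\geqslant\frac km.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:structure}]
As $\delta<\frac12$, we can choose $D$ of degree less than $c+\frac12$. Since $\frac{1-\eta}{d}=\frac{1-\lambda}{d-c}$, the two required inequalities are Corollary~\ref{corollary:linear} and \eqref{equation:first}.
\end{proof}

\section{Semistable hypersurfaces}
\label{section:semistable}

In this section we prove Theorem~\ref{theorem:isolated} and the inequality in Theorem~\ref{theorem:main}. Suppose that $X$ is semistable, that $\delta\leqslant\frac12$, and that $D$ is chosen so that
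\begin{equation}
\label{equation:good}
v(I_\Lambda)\geqslant1-\eta.
\end{equation}
Such a choice is possible whenever $\lambda<\lambda_1$, so it is enough to show that $\lambda\geqslant\lambda_2$. Equivalently, we must show that $\eta\geqslant\eta_0$, where
$$
\rho=\frac{n+1}{c},\qquad \eta_0=\frac{2(\rho-1)}{d-2}.
$$

Write $f=\sum w^\alpha f_\alpha(x)$. Its degree in $w$ is $k$, and $k\geqslant1$ because $X$ is not a cone. Put $U=\min v(f_\alpha)$, so that $0\leqslant U\leqslant d$. Let $g$ be the form given by Lemma~\ref{lemma:product}, and let $G$ be the $\QQ$-divisor $\frac{1}{\deg g}\{g=0\}$ on $\PP^{c-1}$. Then $\deg G=1$ and $v(G)\geqslant\frac{\rho U}{d}$. By \eqref{equation:HM}, every hyperplane has coefficient at most $\frac1c$ in $G$. So Lemma~\ref{lemma:Fubini} applies to $\Delta=2G$, and it gives
\begin{equation}
\label{equation:second}
2+(d-2)\eta\geqslant\Big(1-\frac Ud\Big)\frac dk+\frac Ud\cdot2\rho\geqslant\min\Big\{\frac dk,2\rho\Big\}.
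\end{equation}
In particular, $\eta\geqslant\eta_0$ if $2\rho k\leqslant d$. Thus the inequality in Theorem~\ref{theorem:main} follows from

\begin{lemma}
\label{lemma:large-degree}
If $d\geqslant6c$, then $2\rho k<d$.
\end{lemma}

\begin{proof}
We have $d\eta\leqslant\frac{d}{2(d-c)}\leqslant\frac35$, so that $\frac mk\geqslant\frac53$ by \eqref{equation:first}. If $2\rho k\geqslant d$, then \eqref{equation:second} gives $\frac35\geqslant(d-2)\eta\geqslant\frac mk-1\geqslant\frac23$, which is false.
\end{proof}

Likewise, Theorem~\ref{theorem:isolated} follows from

\begin{lemma}
\label{lemma:isolated}
If $c=n$ and $\delta<\frac12$, then $\eta\geqslant\eta_0$.
\end{lemma}

\begin{proof}
Suppose that $\eta<\eta_0=\frac{2}{n(d-2)}$. Then $2\rho k>d$, which means that $\frac km>\frac{n}{n+2}$. Since $d>n$, inequality \eqref{equation:first} gives
$$
\frac{n}{n+2}<\frac{2(d-1)}{n(d-2)}\leqslant\frac{2}{n-1}.
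$$
Hence $n\leqslant3$. Using $\eta<\frac{1}{2(d-n)}$ in \eqref{equation:first}, we also get
\begin{equation}
\label{equation:small}
k(3d-2n-1)<d(d-1).
\end{equation}

If $n=2$, then $3k\geqslant d+1$, and \eqref{equation:small} forces $d\leqslant4$. But $k\geqslant2$, so that \eqref{equation:small} fails for $d=3$ and $d=4$ too.

If $n=3$, then $8k>3d$, and \eqref{equation:small} forces $d\leqslant12$. For $4\leqslant d\leqslant12$, the only solutions of these two inequalities are $(d,k)=(4,2)$ and $(d,k)=(5,2)$. In the first case, \eqref{equation:first} gives $\eta\geqslant\frac13=\eta_0$. In the second case, let $T$ be the plane cubic defined by the coefficient of $w_1^2$ in $f$, and put $\Delta=\frac54G+\frac16T$. Then $\deg\Delta=\frac74$, the coefficients of $\Delta$ are less than $1$, and $v(\Delta)\geqslant\frac U3+\frac U6$. Lemma~\ref{lemma:Fubini} gives
$$
3+2\eta\geqslant\frac{5-U}{2}+\frac U2+\frac54(1-\eta).
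$$
So $\eta\geqslant\frac{3}{13}>\frac29=\eta_0$. Every case contradicts our assumption.
\end{proof}

\section{Extremal hypersurfaces}
\label{section:extremal}

Here we finish the proof of Theorem~\ref{theorem:main}. Suppose that $X$ is semistable, $d\geqslant6c$ and $\lambda=\min\{\lambda_1,\lambda_2\}$.

\begin{lemma}
\label{lemma:quadric}
If \eqref{equation:good} holds for some admissible $D$, then $\lambda=\lambda_2$, and $X$ is of quadric type and is not stable.
\end{lemma}

\begin{proof}
Section~\ref{section:semistable} gives $\lambda=\lambda_2\leqslant\lambda_1$. In particular, $c\geqslant3$ and $\eta=\eta_0$. By Lemma~\ref{lemma:large-degree}, all inequalities used in \eqref{equation:second} are equalities. Thus
$$
U=d,\qquad v(G)=\rho,\qquad v(I_\Lambda)=1-\eta,\qquad A(v)=v(2G)+(c-2)v(I_\Lambda).
$$
Blow up $\Lambda$, and let $F$ be the exceptional divisor. The last equality says that $v$ is an lc place of the sum of $F$ and the pull-back of $2G$ from $\PP^{c-1}$. Since $v(G)\ne v(I_\Lambda)$, the valuation $v$ is not a multiple of $\ord_F$. So the lc pair $(\PP^{c-1},2G)$ is not klt.

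Being semistable, $\{g=0\}$ is not a cone. Hence Theorem~\ref{theorem:dFEM} shows that $2G$ has a component with coefficient $1$. It is not a hyperplane, because $\frac2c<1$. So $2G=\{q=0\}$ for a quadratic form $q$, which is non-degenerate because $g$ is semistable. Then $v$ is monomial along $F$ and the proper transform of $\{q=0\}$. Its weights are $1-\eta$ and $2\rho-2(1-\eta)=d\eta$.

Suppose that $f_\alpha\ne0$, and let $q^j$ be the largest power of $q$ dividing it. Then $(1-\eta)(d-|\alpha|)+jd\eta\geqslant U=d$, which gives $j\geqslant j(\alpha)$. Thus $X$ is of quadric type. Since $2j\leqslant d-|\alpha|$, we also get $|\alpha|\leqslant d-m_0$. So the weights $0$ on $w$ and $1$ on $x$ show that $X$ is not stable.
\end{proof}

From now on, suppose that \eqref{equation:good} fails for every admissible divisor. By Corollary~\ref{corollary:linear}, no admissible divisor has degree less than $c+\frac12$. Hence $\delta=\frac12$. Fix an admissible $D$ with $\delta_0<\frac23$.

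\begin{lemma}
\label{lemma:degree}
Every non-zero form $h$ satisfies $v(h)\leqslant\deg h$.
\end{lemma}

\begin{proof}
Let $\beta$ be the maximum of $v'(h)$ over all lc places $v'$ of $(\PP^n,\lambda X)$, normalized by $v'(f)=d$. It is attained on a log resolution of $X+\{h=0\}$. Suppose that $\beta>\deg h$. For small rational $t>0$, put
$$
D_t=(1-t)\lambda X+\frac{t\lambda d}{\beta}\{h=0\}.
$$
Then $(\PP^n,D_t)$ is lc, and its lc places are those $v'$ for which $v'(h)=\beta$. But $\deg D_t<c+\frac12$. So Lemma~\ref{lemma:tie} gives an admissible divisor of degree less than $c+\frac12$, which is impossible.
\end{proof}

Let $C\subset R$ be the subring spanned by the forms $h$ with $v(h)=\deg h$. It contains $f$. By Lemma~\ref{lemma:degree}, taking initial forms embeds $C$ in $R_0$, and also in $B$. Since $R_0$ is free over $\CC[w]$, the elements $w_1,\ldots,w_r$ of $R_0$ are algebraically independent over $C$.

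\begin{lemma}
\label{lemma:basis}
The linear forms in $I_\Lambda$ have a basis $y,z_1,\ldots,z_{c-1}$ with $v(y)=\frac12$ and $v(z_i)=1$. In $R_0$ we have $y^2=\sum w_i\ell_i$ for some linear forms $\ell_i(z)$, not all zero.
\end{lemma}

\begin{proof}
Take a linear form $y\in I_\Lambda$ with $v(y)<1-\eta$. It is nilpotent in $B$ by Lemma~\ref{lemma:weights}, so that $y^2=0$ in $B$ by Proposition~\ref{proposition:degeneration}. Thus $y^2=\sum w_i\ell_i$ in $R_0$, where the $\ell_i$ have degree $1$ and weight $2v(y)$, and are not all zero. Lemma~\ref{lemma:degree} gives $v(y)\leqslant\frac12$, and Lemma~\ref{lemma:weights} gives $v(y)\geqslant\frac12$.

Let $x\in I_\Lambda$ be a linear form with $v(x)<1$. Then $xy$ has weight less than $\frac32$, so it vanishes in $B$ by Lemma~\ref{lemma:weights}. As before, we get $v(x)=\frac12$. Hence $x^2$ vanishes in $B$ as well. So in $R_0$ we have
$$
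y^2=L_1,\qquad xy=L_2,\qquad x^2=L_3,
$$
where each $L_j$ is bilinear in $w$ and in the linear forms contained in $C$. By algebraic independence, $L_1L_3=L_2^2$ is an identity of polynomials. Unique factorization shows that $L_1$ and $L_2$ are proportional. So $x$ and $y$ are proportional in $R_0$, and the lemma follows.
\end{proof}

Put $Q=y^2-\sum w_i\ell_i\in R$. We may assume that $\ell_1\ne0$.

\begin{lemma}
\label{lemma:Ploski}
There is a linear form $\psi(z)$ such that $f\in\CC[z,Q+\psi y]$.
\end{lemma}

\begin{proof}
For non-zero $h_0,\ldots,h_n\in R$, the differential form $\bigwedge d\log h_i$ has at most a simple pole along $E$. So the Jacobian of $h_0,\ldots,h_n$ has value at least $\sum v(h_i)-A(v)$. Apply this to a form $h$ and to all coordinates except $w_i$. We get
$$
v\Big(\frac{\partial h}{\partial w_i}\Big)\geqslant v(h)+\frac12+(c-1)-\Big(c+\frac12\Big)=v(h)-1.
$$
Thus $C$ is preserved by each $\partial/\partial w_i$. Differentiating $f$, we find a form $P\in C$ of degree $1$ in $w$. Write $P=p_0+\sum w_ip_i$, where $p_0,\ldots,p_r\in\CC[y,z]$. Then $p_1,\ldots,p_r\in C$.

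A form $h\in\CC[y,z]$ has $v(h)=\deg h-\frac12\deg_yh$. Hence $p_1,\ldots,p_r\in\CC[z]$, and $v(\sum w_ip_i)=\deg P-1$. Since $P\in C$, the initial forms of $p_0$ and $\sum w_ip_i$ cancel. So $p_0=ay^2+a'y+a''$ with $a,a',a''\in\CC[z]$ and $a\ne0$, and $p_i=-a\ell_i$. Thus $P=aQ+a'y+a''$.

Eliminating $w_1$, write $(a\ell_1)^kf\in C$ as a polynomial in $y,w_2,\ldots,w_r$ with coefficients in $\CC[z,P]\subset C$. The elements $y,w_2,\ldots,w_r$ of $R_0$ are algebraically independent over $C$, because $y^2=\sum w_i\ell_i$. Their weights are smaller than their degrees, so only the constant term of this polynomial can be non-zero. Putting $\psi=a'/a$, we obtain
$$
f=\sum_{j=0}^{k}b_j(z)\,(Q+\psi y)^j,\qquad b_j\in\CC(z).
$$

Here $b_k$ is the coefficient of $y^{2k}$ in $f$, so it is a non-zero form of degree $d-2k$. The multiplicity of $X$ along $\{z=0\}$ is also $d-2k$. This subspace has codimension $c-1$, so that $(\mathrm{L}_c)$ gives $d-2k\leqslant c-1$. As $d\geqslant6c$, we get $\deg b_k<k$.

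Suppose that $\psi$ has a pole along a prime divisor of $\mathrm{Spec}\,\CC[z]$. Extend the order along this divisor to the algebraic closure of $\CC(z)$. Over that field, $f$ is the product of $b_k$ and $k$ factors of the form $Q+\psi y-\gamma$. By Gauss's lemma, $b_k$ vanishes to order at least $k$ along the divisor, which is impossible. So $\psi$ is a linear form. Dividing $f$ repeatedly by $Q+\psi y$, which is monic in $y$, we see that all $b_j$ are polynomials.
\end{proof}

Replacing $y$ by $y+\frac12\psi$, we get $f\in\CC[z,Q]$. The forms $\ell_1,\ldots,\ell_r$ are linearly independent, since $X$ is not a cone. So we may assume that $\ell_i=-z_i$, and $X$ is a P\l oski hypersurface. Give weight $0$ to $w_1,\ldots,w_r$, weight $2$ to $z_1,\ldots,z_r$, and weight $1$ to the other coordinates. These weights have sum $n+1$, and $\wt(f)\geqslant d$. Thus $X$ is not stable. Theorem~\ref{theorem:main} is proved.

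\section{Hypersurfaces with large singular locus}
\label{section:large}

It remains to prove Theorem~\ref{theorem:large}. Suppose that $X$ is semistable and $\lambda<\frac{c+1}{d}$. We use the notation of Section~\ref{section:small}. By \eqref{equation:HM}, we have $m\leqslant\frac{cd}{n+1}$. The theorem follows from the next two lemmas.

\begin{lemma}
If $c=2$, then $n=2$.
\end{lemma}

\begin{proof}
Suppose that $n\geqslant3$. Then $2\leqslant m\leqslant\frac d2$, so that $d\geqslant4$. Put $K=\CC(w)$, and consider the plane $\mathrm{Spec}\,\overline{K}[x_1,x_2]$. By the connectedness theorem \cite[Theorem~5.48]{KM}, the pull-back of $D$ to this plane still has a single lc place. So $v$ extends to a Galois-invariant valuation of the plane. By Kawakita's theorem \cite{Kawakita}, an lc place over a smooth point of a surface is obtained by a weighted blow up. Thus $v$ is monomial in some local coordinates $\zeta_1,\zeta_2$, with weights $a\leqslant b$ such that $a+b=A(v)<3$. Since $d=v(f)\leqslant bm$, we have $b\geqslant2$ and $a<1$.

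Up to a scalar, the linear part of $\zeta_2$ is the only linear form in $x_1,x_2$ with value greater than $a$. So it is defined over $K$. It is even defined over $\CC$. Indeed, otherwise $x_1$ and $x_2$ have linearly independent initial forms of weight $a$. These are part of a $\CC[w]$-basis of $R_0$, so no combination of $x_1$ and $x_2$ over $K$ has larger value. Hence $I_\Lambda=(y,z)$, where $v(z)>v(y)=a$ and $z$ is the linear part of $\zeta_2$.

Give $w,y,z$ the weights $0,1,2$. Then $\wt(\zeta_1)\geqslant1\geqslant\frac{2a}{b}$ and $\wt(\zeta_2)\geqslant2$. Therefore
$$
\frac{2d}{b}\leqslant\wt(f)\leqslant\frac{3d}{n+1}\leqslant\frac{3d}{4}.
$$
So $b\geqslant\frac83$ and $a<\frac13$. By Lemma~\ref{lemma:weights}, all weights of $B$ in degree $2$ exceed $1$. Hence $y^2=0$ in $B$. So some linear form has weight $2a$, which means that $v(z)=2a$. Then $yz=0$ in $B$ too, so some linear form has weight $3a$. But the only weights of linear forms are $0$, $a$ and $2a$.
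\end{proof}

\begin{lemma}
If $d\geqslant6c$, then $n+1<4c$.
\end{lemma}

\begin{proof}
Let $h_1,\ldots,h_N$ be forms of degree $d-c$ that generate the ideal $\J_{d-c}$ from the proof of Lemma~\ref{lemma:weights}. Then $v(h_i)\geqslant(d-c)(1-\eta)$, and $\Lambda$ is a component of their common zero locus. Restrict the function
$$
\varphi=\max\Big\{\frac{\log|f|}{d},\ \frac{\max_i\log|h_i|}{(d-c)(1-\eta)}\Big\}
$$
to a general $c$-dimensional slice transversal to $\Lambda$. The restriction has an isolated singularity, and its log canonical threshold is at most $A(v)$. Let $e_1$ be its Lelong number, and let $e_c$ be its Monge--Amp\`ere mass at the singular point. Then $e_1\leqslant\frac md$, and $e_c\leqslant(1-\eta)^{-c}$ by B\'ezout's theorem. Put $\theta=1/e_1$, so that $\theta\geqslant\frac{n+1}{c}$. The inequality of Demailly and Ph\d{a}m \cite[(1.9)]{DP} gives
$$
c+1>A(v)\geqslant\frac{1}{e_1}+(c-1)\Big(\frac{e_1}{e_c}\Big)^{\frac{1}{c-1}}\geqslant\theta+c-1-\log\theta+c\log(1-\eta).
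$$
Since $\eta<\frac{1}{5c}$, we have $c\log(1-\eta)>-\frac14$. Hence $\theta-\log\theta<\frac94$, which implies that $\theta<4$.
\end{proof}

\end{document}
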